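\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\def\ZZ{{\mathbb Z}}
\def\ov{\overline}
\def\PS{\mathrm{PSPACE}}
\newcommand{\col}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{The cycle problem for Donaghey's map is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\PS$-complete to decide whether two Dyck paths belong to the same cycle of Donaghey's map, the composition of the reflection of plane trees with the reflection of binary trees. The same holds for deciding whether a cycle has a given length, and whether two paths are related by a sequence of the two reflections. So, unless $\mathrm P=\PS$, the cycles of this map have no efficient classification. The proof embeds the map repeatedly into its own iterates. The same construction shows that every multiple of $27$ is the length of a cycle, and that the lengths of the cycles are not bounded by a polynomial in the size.
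\end{abstract}

\maketitle

\section*{Introduction}

A non-empty Dyck path may be cut at its last return to the axis or at its first one, which writes it as $P\,U\,Q\,D$ or as $U\,P'\,D\,Q'$. Exchanging the two decompositions recursively defines a permutation of the Dyck paths of each size,
$$M(P\,U\,Q\,D)=U\,M(P)\,D\,M(Q).$$
A Dyck path encodes both a plane forest and a binary tree, and $M$ is the result of reflecting first the forest and then the binary tree.

The map $M$ was studied by R.~Donaghey in \cite{Don}, and its cycle structure has remained an open problem. L.~Shapiro showed in \cite{Sha} that it has order six on a family of trees indexed by compositions. D.~Knuth asks for the forests on which the two reflections commute, that is, for the cycles of length at most two (see \cite[Exercise 7.2.1.6--17]{Knu}). The general problem is posed again by A.~Claesson, S.~Kitaev, E.~Steingr\'{\i}msson and L.~Wang in \cite[Section 6]{CKSW}, who propose to approach it by finding a Catalan model on which both involutions have a direct description.

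Our aim is to answer the general problem in the negative, in a precise sense. We show that the following questions are $\PS$-complete:
\begin{enumerate}
\item do two given Dyck paths belong to the same cycle of $M$?
\item does the cycle of a given path have a given length?
\item are two given paths related by some sequence of the two reflections?
\end{enumerate}
Consequently, unless $\mathrm P=\PS$, no invariant computable in polynomial time separates the cycles, and no rule computable in polynomial time gives their lengths. This remains true in any Catalan model into which Dyck paths can be translated in polynomial time. The result concerns all the cycles together. It does not decide Knuth's question, in which the length is fixed.

The construction also has unconditional consequences. For any positive integers $p_1,\dots,p_s$ we exhibit a path of size $12(p_1+\dots+p_s)+10s+7$ whose cycle has length exactly $27\lcm(p_1,\dots,p_s)$. It follows that paths of size at most $n$ have cycles of length at least $\exp\bigl((1+o(1))\sqrt{n\log n/12}\bigr)$.

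The main tool is to give each node of a forest an identity, and to follow it under $M$. We expand a forest so that three steps of $M$ on the expansion perform two steps on the original forest, while some of the new nodes advance in the preorder. Such a node behaves as a walker on a moving forest. Walkers can be trapped in loops of any length, which provides clocks. A walker on a further expansion can be delayed by these clocks, and this is enough to compute.

Let us indicate what we borrow. As far as we recall, the idea that rows of leaves and chains of only children are carried along passively by $M$, and the idea of embedding $M$ into its action on larger trees, go back to Donaghey's work. We prove the labelled versions that we need. The simulation of Boolean formulas by commutators is due to D.~Barrington \cite{Bar}, and its use for $\PS$ to J.-Y.~Cai and M.~Furst \cite{CF}. Reading a large integer through its residues modulo small primes is a classical device of L.~Stockmeyer and A.~Meyer \cite{SM}. The name \emph{class shift} is taken from S.~Kohl \cite{Koh}.
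\medskip

{\it Contents}

Section 1 defines $M$ on forests with distinguishable nodes. In Section 2 we introduce three types of expansions, which $M$ permutes cyclically. They are used in Section 3 to encode a forest carrying walkers by a single Dyck path.

In Section 4 we trap the walkers, and obtain the cycles of prescribed length. In Section 5 we show that $M$ simulates a simple device, the delay machine.

Section 6 does not involve forests: it translates a quantified Boolean formula into a permutation of the integers. In the last section we run this permutation on a delay machine, and prove the main theorem.

\section*{Preliminaries}

All forests are finite, rooted and ordered, and their nodes are distinct objects. The \emph{shape} of a forest is its isomorphism class, and we write $X\cong X'$ when $X$ and $X'$ have the same shape. Shapes with $n$ nodes are identified with Dyck paths of size $n$, and they are given to algorithms in this form.

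In a \emph{product} of permutations, the factors are applied from left to right. The symbol $\circ$ denotes the usual composition of maps. Completeness refers to polynomial time many-one reductions.

\section{Donaghey's map}

\begin{notation}
We write $PQ$ for the concatenation of two forests, and $v(P)$ for the tree with root $v$ and forest of subtrees $P$. The leaf $v(\emptyset)$ is written $v$.

The \emph{preorder} of $v(P)Q$ lists $v$, then the nodes of $P$ in preorder, then those of $Q$ in preorder. The \emph{position} of a node is its rank in this list. The \emph{successor} of a node which is not the last one is the next node of the list.
\end{notation}

\begin{definition}
\emph{Donaghey's map} is defined by $M(\emptyset)=\emptyset$ and
$$M\bigl(P\,v(Q)\bigr)=v(MP)\,MQ.$$
\end{definition}

The forests $X$ and $MX$ have the same nodes. As $M$ commutes with any renaming of the nodes, it acts on shapes.

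\begin{remark}\label{rem:RT}
The reflections of plane forests and of binary trees are the involutions $R$ and $T$ which fix $\emptyset$ and satisfy
$$R\bigl(P\,v(Q)\bigr)=v(RQ)\,RP,\qquad T\bigl(v(P)\,Q\bigr)=v(TQ)\,TP.$$
By induction $M=T\circ R$. So $M$ is a permutation, and the orbit of a shape $G$ under the group generated by $R$ and $T$ is the union of the cycles of $G$ and of $RG$.
\end{remark}

\begin{example}
Three steps of $M$ give
$$r\,e(f)\ \longmapsto\ e(r)\,f\ \longmapsto\ f(e\,r)\ \longmapsto\ f\,r(e).$$
The shape has come back, but the nodes have been permuted.
\end{example}

\begin{notation}
Let $A=a_1\dots a_k$ be a word of distinct nodes, possibly empty, and let $\ov A$ be the reversed word. We also regard $A$ as a \emph{row} of $k$ leaves. The \emph{column} $A$ above a forest $P$ is
$$\col AP:=a_1(a_2(\cdots a_k(P)\cdots)),$$
which is $P$ when $A$ is empty.
\end{notation}

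The definition of $M$ gives $M(P\,v)=v(MP)$ and $M(v(Q))=v\,MQ$. Iterating, we get
\begin{equation}\label{eq:rows}
M(P\,A)=\col{\ov A}{MP},\qquad M(\col AQ)=A\;MQ.
\end{equation}

\section{Expansions of forests}

\begin{definition}\label{def:exp}
Let $X$ be a non-empty forest. Choose a node $r$ and, for each node $v$ of $X$, two nodes $e_v,f_v$ and two words $A_v,B_v$, all the nodes involved being distinct. Define $W_i(\emptyset)=\emptyset$ and
\begin{align*}
W_0\bigl(v(P)Q\bigr)&=A_v\ e_v\bigl(\col{B_v}{f_v\,W_0(P)}\bigr)\ W_0(Q),\\
W_1\bigl(v(P)Q\bigr)&=e_v\bigl(\col{A_v}{W_1(P)\,f_v}\bigr)\ B_v\ W_1(Q),\\
W_2\bigl(v(P)Q\bigr)&=\col{B_v}{\,e_v(W_2(P))\ A_v\ f_v(W_2(Q))\,}.
\end{align*}
The forests $r\,W_0(X)$, $W_1(X)\,r$ and $r(W_2(X))$ are \emph{expansions} of $X$, of \emph{type} $0$, $1$ and $2$ respectively. An expansion is \emph{plain} if all the words $A_v$ and $B_v$ are empty.
\end{definition}

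Note that $W_0$ and $W_1$ preserve concatenation. The symbols $r,e_v,f_v,A_v,B_v$ name roles in an expansion. When we apply $M$, a given node may change its role.

\begin{proposition}\label{prop:step}
The map $M$ sends expansions to expansions as follows, all the roles which are not mentioned being unchanged.
\begin{enumerate}
\item[(0)] An expansion of type $0$ of $X$ is sent to an expansion of type $1$ of $MX$. Each word $A_v$ is reversed. If $v_1,\dots,v_n$ is the preorder of $X$, then the nodes $r,f_{v_1},\dots,f_{v_n}$ take the roles $f_{v_1},\dots,f_{v_n},r$, in this order.
\item[(1)] An expansion of type $1$ of $X$ is sent to an expansion of type $2$ of $MX$. Each word $B_v$ is reversed.
\item[(2)] An expansion of type $2$ of $X$ is sent to an expansion of type $0$ of $X$. The nodes $e_v$ and $f_v$ exchange their roles, and the pair $(A_v,B_v)$ is replaced by $(B_v,\ov{A_v})$.
\end{enumerate}
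\end{proposition}

\begin{proof}
We use induction on the size. The formulas make sense for $X=\emptyset$, where the three expansions reduce to the leaf $r$.

(0) For $X=P\,v(Q)$, formula \eqref{eq:rows} gives
\begin{align*}
M\bigl(r\,W_0(X)\bigr)&=M\Bigl(r\,W_0(P)\,A_v\ e_v\bigl(\col{B_v}{f_v\,W_0(Q)}\bigr)\Bigr)\\
&=e_v\bigl(\col{\ov{A_v}}{M(r\,W_0(P))}\bigr)\ B_v\ M\bigl(f_v\,W_0(Q)\bigr).
\end{align*}
By induction, $M(r\,W_0(P))=W_1(MP)\,g$ and $M(f_v\,W_0(Q))=W_1(MQ)\,g'$, for the new roles. Here $g$ is the last term of the list formed by $r$ and the nodes $f_w$, for $w$ in the preorder of $P$. The node $g'$ is defined in the same way from $f_v$ and $Q$. The result is an expansion of type $1$ of $v(MP)\,MQ$, in which $g$ has the role $f_v$ and $g'$ has the role $r$. The preorder of $X$ lists $P$, then $v$, then $Q$, so this is the announced change of roles.

(1) We have $M(W_1(X)\,r)=r(MW_1(X))$. For $X=P\,v(Q)$, formula \eqref{eq:rows} gives
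$$MW_1(X)=\col{\ov{B_v}}{\,e_v(MW_1(P))\ A_v\ f_v(MW_1(Q))\,}.$$
By induction this is $W_2(v(MP)\,MQ)$, with all the words $B_w$ reversed.

(2) We have $M(r(W_2(X)))=r\,MW_2(X)$. For $X=v(P)\,Q$, formula \eqref{eq:rows} gives
$$MW_2(X)=B_v\ f_v\bigl(\col{\ov{A_v}}{e_v\,MW_2(P)}\bigr)\ MW_2(Q).$$
By induction this is $W_0(X)$, for the new roles.
\end{proof}

\begin{corollary}\label{cor:three}
Let $Z$ be an expansion of type $0$ of $X$.
\begin{enumerate}
\item The forest $M^3Z$ is an expansion of type $0$ of $M^2X$, with words $(\ov{B_v},A_v)$. The node $e_v$ takes the role $f_v$. If $v$ has a successor $v^+$ in $X$, then the node $f_v$ takes the role $e_{v^+}$.
\item The forests $M^4Z$, $M^8Z$ and $M^{12}Z$ are expansions of $M^3X$, $M^6X$ and $M^8X$, of types $1$, $2$ and $0$. In each of them, the column attached to $v$ in Definition \ref{def:exp} is the original word $B_v$. The words of $M^{12}Z$ are $(A_v,B_v)$.
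\end{enumerate}
\end{corollary}

\begin{proof}
Compose the steps of Proposition \ref{prop:step}. Starting from $(A,B)$, the pairs of words after $3$, $4$, $6$, $8$ and $12$ steps are $(\ov B,A)$, $(B,A)$, $(\ov A,\ov B)$, $(A,B)$ and $(A,B)$. The column is the first word of the pair in type $1$, and the second one in types $0$ and $2$.
\end{proof}

The next lemma allows us to pass from forests to shapes without losing information.

\begin{lemma}\label{lem:decode}
Let $Z$ and $Z'$ be expansions of type $0$ of $X$ and $X'$.
\begin{enumerate}
\item The shape of $Z$ determines the shape of $X$ and the lengths of the words attached to each of its positions. So it determines the role of each position of $Z$.
\item If $M^nZ\cong Z'$ for some $n\geq0$, then $3$ divides $n$ and $M^{2n/3}X\cong X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trees of $W_0(X)$ which are not leaves correspond to the roots $v$ of $X$. The length of $A_v$ is the number of leaves immediately preceding such a tree in $W_0(X)$. The leftmost path descending from $e_v$ runs through $B_v$ and ends at $f_v$, which gives the length of $B_v$. The siblings of $f_v$ form $W_0(P)$, where $P$ is the forest under $v$, and we conclude by induction.

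(2) The first tree of an expansion of type $0$ is a leaf, and the first tree of an expansion of type $1$ or $2$ is not. So $3$ divides $n$, and we apply Corollary \ref{cor:three} and the first point.
\end{proof}

\section{Walks on a moving forest}

\begin{definition}
A \emph{walk} on a forest $Z$ is a finite or infinite sequence of nodes $w_0,w_1,\dots$ such that $w_{j+1}$ is the successor of $w_j$ in $M^{4j}Z$.
\end{definition}

\begin{remark}\label{rem:walk}
Let $Y$ be a plain expansion of type $0$ of $Z$. Applying Corollary \ref{cor:three}(1) twice, we see that $M^6Y$ is a plain expansion of type $0$ of $M^4Z$, in which the node $f_{w_0}$ has taken the role $f_{w_1}$. So the same node has the role $f_{w_j}$ in $M^{6j}Y$.
\end{remark}

A second expansion makes this motion visible on shapes.

\begin{definition}
Let $S$ be a set of nodes of a non-empty forest $Z$, and let $Y$ be a plain expansion of type $0$ of $Z$. Form an expansion of type $0$ of $Y$ in which both words attached to $f_w$ have length one, for $w\in S$, and all the other words are empty. Its shape is denoted $\Phi(Z,S)$.
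\end{definition}

The size of $\Phi(Z,S)$ is $4|Z|+3+2|S|$, where $|Z|$ is the number of nodes of $Z$.

\begin{proposition}\label{prop:Phi}
The shapes $\Phi(Z,S)$ have the following properties.
\begin{enumerate}
\item If $S$ does not contain the last node of $Z$, and $S^+$ is the set of successors in $Z$ of its elements, then $M^9\Phi(Z,S)=\Phi(M^4Z,S^+)$.
\item The shape $\Phi(Z,S)$ determines the shape of $Z$ and the positions of the elements of $S$.
\item If $M^n\Phi(Z,S)=\Phi(Z',S')$ for some $n\geq 0$, then $9$ divides $n$ and $M^{4n/9}Z\cong Z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{cor:three}(1), the shape $M^9\Phi(Z,S)$ is that of an expansion of type $0$ of $M^6Y$, in which the same nodes of $Y$ carry the words of length one. Remark \ref{rem:walk} gives the first point. The other two follow by applying Lemma \ref{lem:decode} twice.
\end{proof}

\section{Cycles of prescribed length}

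We now compute the walks on the expansions of a row of leaves.

\begin{notation}\label{not:bouquet}
Let $V$ be the row $1\,2\,\cdots\,k$, and let $X$ be an expansion of type $0$ of $V$ whose words $A_i$ are empty:
$$X=r\ e_1(\col{B_1}{f_1})\ \cdots\ e_k(\col{B_k}{f_k}).$$
In this section $B_i$ always denotes this fixed word, while $r$, $e_i$ and $f_i$ denote roles.

By \eqref{eq:rows}, the forest $M^2V$ is the reversed row, $M^3V$ is the column $1(2(\cdots k))$, and $M^4V=V$. So Corollary \ref{cor:three}(2) shows that $M^{12}X\cong X$, and that the preorder of $M^{4j}X$ is
\begin{equation}\label{eq:lists}
\begin{array}{ll}
r\ \ e_1B_1f_1\ \ e_2B_2f_2\ \cdots\ e_kB_kf_k, &\text{for } j\equiv0\pmod 3,\\[2pt]
e_1B_1\ \ e_2B_2\ \cdots\ e_kB_k\ \ f_k\cdots f_1\ \ r, &\text{for } j\equiv1\pmod 3,\\[2pt]
r\ \ B_ke_kf_k\ \ B_{k-1}e_{k-1}f_{k-1}\ \cdots\ B_1e_1f_1, &\text{for } j\equiv2\pmod 3.
\end{array}
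\end{equation}
We say that a walk \emph{enters $B_i$ at index $j$} if $w_j$ is the node written just before the symbol $B_i$ in the list for $M^{4j}X$. This applies also when $B_i$ is empty.
\end{notation}

\begin{lemma}\label{lem:rule}
Suppose that a walk on $X$ enters $B_i$ at index $j$, and let $\ell$ be the length of $B_i$. Then $w_{j+1},\dots,w_{j+\ell}$ are the letters of $B_i$, and at index $j+\ell+1$ the walk enters
\begin{enumerate}
\item $B_{i+1}$, if $j+\ell\equiv 0$ or $1\pmod 3$ and $i<k$,
\item $B_{i-1}$, if $j+\ell\equiv2\pmod3$ and $i>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is read on \eqref{eq:lists}. The node $w_{j+\ell+1}$ is the one written just after $B_i$ in the list for $M^{4(j+\ell)}X$. We follow it through four steps of Proposition \ref{prop:step}.

For $j+\ell\equiv0$, its role is $f_i$ and the steps have types $0,1,2,0$. The first step uses the preorder of $V$. The successive roles are $f_{i+1},f_{i+1},e_{i+1},e_{i+1}$.

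For $j+\ell\equiv1$, its role is $e_{i+1}$ and the steps have types $1,2,0,1$. The third step uses the preorder of $V$. The successive roles are $e_{i+1},f_{i+1},f_{i+2},f_{i+2}$, where $f_{k+1}$ stands for $r$.

For $j+\ell\equiv2$, its role is $e_i$ and the steps have types $2,0,1,2$. The second step uses the preorder of the reversed row. The successive roles are $f_i,f_{i-1},f_{i-1},e_{i-1}$.

In each case, the last role is written just before the announced word in the next list of \eqref{eq:lists}.
\end{proof}

\begin{example}
Let $X=a\ b(c)\ d(g(h))$, so that $B_1$ is empty and $B_2=g$. We have
\begin{gather*}
M^4X=a\bigl(c(g(h))\ d\bigr)\ b,\qquad M^8X=c\bigl(g(h\ a(d\ b))\bigr),\\
M^{12}X=d\ h(b)\ c(g(a)).
\end{gather*}
The walk which starts at $b$ continues with $c$, $g$, $h$. The position of $h$ in $M^{12}X$ is that of $b$ in $X$.
\end{example}

\begin{notation}
For a sequence $\underline p=(p_1,\dots,p_s)$ of positive integers, let $X_{\underline p}$ be the forest of Notation \ref{not:bouquet} with $k=2s$, where $B_{2h-1}$ is empty and $B_{2h}$ has length $3p_h-2$. The two trees with roots $e_{2h-1}$ and $e_{2h}$ form its \emph{block} number $h$.

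Given a walk on $X_{\underline p}$, its \emph{place at stage $u$} is the node of $X_{\underline p}$ whose position is that of $w_{3u}$ in $M^{12u}X_{\underline p}\cong X_{\underline p}$.
\end{notation}

\begin{proposition}\label{prop:walks}
The forest $X_{\underline p}$ carries the following walks.
\begin{enumerate}
\item For each $h$, an infinite walk whose places belong to the block $h$ and form a periodic sequence, with $p_h$ distinct terms in each period.
\item A walk whose place at stage $0$ belongs to the first block, and whose places at $p_s$ consecutive stages belong to the last block.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:rule}. All congruences are modulo $3$.

(1) Let the walk enter $B_{2h-1}$ at index $0$. It enters $B_{2h}$ at index $1$. As $1+(3p_h-2)\equiv2$, it enters $B_{2h-1}$ again at index $3p_h$. For $0<u<p_h$, its place at stage $u$ is the letter number $3u-1$ of $B_{2h}$.

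(2) Let $w_0$ be the first letter of $B_2$. Suppose that $w_{3u}$ is the first letter of $B_{2h}$. The last letter is then $w_{3(u+p_h-1)}$, so the places at $p_h$ consecutive stages belong to $B_{2h}$. If $h<s$, the first two cases in the proof of Lemma \ref{lem:rule} show that the walk enters $B_{2h+1}$ and $B_{2h+2}$ at the next two indices. Hence $w_{3(u+p_h)}$ is the first letter of $B_{2h+2}$, and we conclude by induction on $h$.
\end{proof}

\begin{theorem}\label{thm:lengths}
For any positive integers $p_1,\dots,p_s$, there exists a Dyck path of size $12(p_1+\dots+p_s)+10s+7$ whose cycle under $M$ has length $27\lcm(p_1,\dots,p_s)$.
\end{theorem}

\begin{proof}
Let $S$ be the set of initial nodes of the $s$ walks of Proposition \ref{prop:walks}(1), and let $F=\Phi(X_{\underline p},S)$. Since $|X_{\underline p}|=1+\sum_h(3p_h+2)$, the shape $F$ has the required size.

If $M^nF=F$, then $9$ divides $n$ and $M^{4n/9}X_{\underline p}\cong X_{\underline p}$, by Proposition \ref{prop:Phi}(3). As $X_{\underline p}$ is an expansion of type $0$, Lemma \ref{lem:decode} shows that $n=27u$ for an integer $u$.

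By Proposition \ref{prop:Phi}, we have $M^{27u}F=F$ exactly when the places of the $s$ walks at stage $u$ form the set $S$. Each walk stays in its own block, so this happens exactly when all the $p_h$ divide $u$.
\end{proof}

\begin{corollary}
Every positive multiple of $27$ is the length of a cycle of $M$. The longest cycle formed by paths of size at most $n$ has length at least
$$\exp\Bigl((1+o(1))\sqrt{n\log n/12}\Bigr).$$
\end{corollary}

\begin{proof}
The first assertion is the case $s=1$. For the second one, let $p_1,\dots,p_s$ be the primes up to $x$. By the prime number theorem, the size is asymptotic to $6x^2/\log x$, and the logarithm of the length is asymptotic to $x$.
\end{proof}

\section{Delay machines}

\begin{definition}\label{def:machine}
Let $\pi$ be a permutation of $\{1,\dots,N\}$. A \emph{configuration} of the \emph{delay machine} of $\pi$ is a pair $(\delta,i)$, where $\delta$ is a map from $\{1,\dots,N\}$ to the positive integers and $1\leq i\leq N$. For $i<N$, the machine makes the step
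$$(\delta,i)\ \longmapsto\ \bigl(\delta\circ\pi^{-d},\ \pi^d(i+1)\bigr),\qquad\text{where } d=\delta(i+1).$$
The integer $d$ is the \emph{duration} of the step.
\end{definition}

One may think of $N$ cards, moved by $\pi$ once per unit of time. The head advances by one position, reads a number $d$ on the card that it finds, and travels with this card during $d$ units of time.

\begin{notation}\label{not:pi}
Fix a sequence $\underline p=(p_1,\dots,p_s)$ of odd positive integers, with $s\geq2$ and $p_s\geq 5$. Let $Y$ be a plain expansion of type $0$ of $X_{\underline p}$, and let $N=|Y|$. The forest $M^{72}Y$ is a plain expansion of type $0$ of $M^{48}X_{\underline p}$, so $M^{72}Y\cong Y$.

We denote by $\pi$ the permutation which sends the position of a node in $Y$ to its position in $M^{72}Y$. The node in position $i$ of $Y$ is then in position $\pi^t(i)$ of $M^{72t}Y$, for all $t\geq 0$.

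Let $I_h$ be the set of positions in $Y$ of the nodes $e_v$ and $f_v$, for $v$ in the block $h$ of $X_{\underline p}$. The sets $I_1,\dots,I_s$ are disjoint intervals, in increasing order.
\end{notation}

\begin{lemma}\label{lem:cycles}
For each $h$, the permutation $\pi$ has a cycle $\Gamma_h\subseteq I_h$ of length $p_h$. It also has a cycle $\Gamma$ which meets both $I_1$ and $I_s$.
\end{lemma}

\begin{proof}
Consider a walk on $X_{\underline p}$. By Remark \ref{rem:walk}, the permutation $\pi^t$ sends the position of $f_{w_0}$ to the position of $f_v$, where $v$ is the place of the walk at stage $4t$. As $p_h$ is odd, the walks of Proposition \ref{prop:walks}(1) give the cycles $\Gamma_h$. Among $p_s$ consecutive stages there is a multiple of $4$, so the walk of Proposition \ref{prop:walks}(2) gives $\Gamma$.
\end{proof}

\begin{definition}
Let $(\delta,i)$ be a configuration. Let $Z$ be an expansion of type $0$ of $Y$ in which all the $A_v$ are empty, and $B_v$ has length $27\delta(j)-1$ when $v$ is in position $j$. Let $w$ be the last letter of the word attached to the node in position $i$. We define
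$$\Psi(\delta,i):=\Phi(Z,\{w\}).$$
\end{definition}

The shape $\Psi(\delta,i)$ can be computed in time polynomial in $\sum_j\delta(j)$. The map $\Psi$ is injective, by Proposition \ref{prop:Phi}(2) and Lemma \ref{lem:decode}(1).

\begin{proposition}\label{prop:machine}
Suppose that the delay machine passes from a configuration $C$ to a configuration $C'$ in a step of duration $d$. Then $M^{243d}\,\Psi(C)=\Psi(C')$. Moreover, for $0<n<243d$, the shape $M^n\Psi(C)$ is not in the image of $\Psi$.
\end{proposition}

\begin{proof}
Let $C=(\delta,i)$, and let $v$ and $v^+$ be the nodes of $Y$ in positions $i$ and $i+1$. Consider the walk on $Z$ which starts at the last letter of $B_v$. Its next term is $w_1=f_v$. By Corollary \ref{cor:three} and Proposition \ref{prop:step}, this node has the role $e_{v^+}$ in $M^4Z$, where it is followed by the column $B_{v^+}$. This column keeps its order in all the forests $M^{4j}Z$. Therefore
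\begin{equation}\label{eq:ride}
w_j\ \text{ is the letter number $j-1$ of }B_{v^+},\qquad\text{for } 2\leq j\leq27d.
\end{equation}

Proposition \ref{prop:Phi}(1) gives $M^{243u}\Psi(C)=\Phi(M^{108u}Z,\{w_{27u}\})$, for $1\leq u\leq d$. The forest $M^{108u}Z$ is an expansion of type $0$ of $M^{72u}Y$, with the same words attached to the same nodes. So the lengths of its words, read by position, are those associated to $\delta\circ\pi^{-u}$. For $u=d$, the node $w_{27d}$ is the last letter of $B_{v^+}$, and $v^+$ is in position $\pi^d(i+1)$. This proves the first assertion.

Suppose now that $M^n\Psi(C)$ is in the image of $\Psi$. By Proposition \ref{prop:Phi}(3), we have $n=9n_1$, and $M^{4n_1}Z$ has the shape of an expansion of type $0$ of $Y$. We apply Lemma \ref{lem:decode}(2) three times. It gives first $n_1=3n_2$ and $M^{8n_2}Y\cong Y$, then $n_2=3n_3$ and $M^{16n_3}X_{\underline p}\cong X_{\underline p}$, and finally $n_3=3u$. So $n=243u$.

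For $0<u<d$, formula \eqref{eq:ride} shows that $w_{27u}$ is not the last letter of a word. By Proposition \ref{prop:Phi}(2) and Lemma \ref{lem:decode}(1), the shape $M^{243u}\Psi(C)$ is not in the image of $\Psi$.
\end{proof}

\section{Programs on residues}

Throughout this section,
$$\theta=\exists x_1\,\forall x_2\cdots\exists x_{n-1}\,\forall x_n\ \varphi(x_1,\dots,x_n)$$
is a quantified Boolean formula, with $n$ even and $\varphi$ in conjunctive normal form. Deciding whether $\theta$ is true is $\PS$-complete (see \cite{SM}). We denote its length by $|\theta|$. We fix distinct primes $q_1,\dots,q_n\geq11$, and we let $Q$ be their product.

\begin{definition}
An \emph{instruction} is a triple $(i,\rho,\sigma)$, where $1\leq i\leq n$, $\rho$ is a residue modulo $q_i$, and $\sigma$ is an even permutation of $\{0,\dots,4\}$. Its \emph{value} at an integer $u$ is $\sigma$ if $u\equiv\rho\pmod{q_i}$, and the identity otherwise.

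A \emph{program} is a sequence of instructions. Its value $\sigma_u$ at $u$ is the product of their values, and it depends only on $u$ modulo $Q$.
\end{definition}

\begin{remark}\label{rem:Barrington}
We recall Barrington's construction \cite{Bar}. Every $5$-cycle can be written $\lambda\mu\lambda^{-1}\mu^{-1}$, where $\lambda$ and $\mu$ are $5$-cycles. For a $5$-cycle $\sigma$, say that a product \emph{$\sigma$-computes} a statement if it equals $\sigma$ when the statement is true, and the identity otherwise.

A conjunction is computed by the commutator of products computing its two terms. A negation is $\sigma$-computed by $\sigma^{-1}$-computing the statement and multiplying by $\sigma$. A constant factor is a program with $q_1$ instructions.

So, consider a circuit of depth $d$ and fan-in two, whose inputs are the statements $u\equiv\rho\pmod{q_i}$. For any $5$-cycle $\sigma$, we obtain a program which $\sigma$-computes its output, in time polynomial in $4^d$, in $q_1$ and in the size of the circuit.
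\end{remark}

The following proposition is a version, with residues as inputs, of the theorem of Cai and Furst \cite{CF}.

\begin{proposition}\label{prop:program}
One can construct, in time polynomial in $|\theta|+\sum_iq_i$, a program such that $\sigma_0\sigma_1\cdots\sigma_{Q-1}$ is a $5$-cycle if $\theta$ is true, and the identity if $\theta$ is false.
\end{proposition}

\begin{proof}
For $x\in\{0,1\}^k$, define statements $\theta_k(x)$ by $\theta_n=\varphi$ and
$$\theta_k(x)=\neg\bigl(\theta_{k+1}(x0)\wedge\theta_{k+1}(x1)\bigr).$$
Two steps of this recursion add the quantifiers $\exists\,\forall$, so $\theta_0=\theta$.

For each $5$-cycle $\sigma$, fix $5$-cycles $\lambda,\mu$ such that $\lambda\mu\lambda^{-1}\mu^{-1}=\sigma^{-1}$. We define a word $U(x,\sigma)$ of length $8^{n-k}$, whose letters are $5$-cycles or the identity. For $k=n$, it is the letter $\sigma$ if $\varphi(x)$ holds, and the identity otherwise. For $k<n$, it is
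$$U(x0,\lambda)\ U(x1,\mu)\ U(x0,\lambda^{-1})\ U(x1,\mu^{-1})\ \sigma,$$
completed with identities. By induction, the product of $U(x,\sigma)$ $\sigma$-computes $\theta_k(x)$.

Take $k=0$ and any $5$-cycle. As $Q\geq8^n$, we may complete this word with identities into a word of length $Q$, indexed from $0$. It suffices to construct a program whose value at $u$ is the letter of index $u$, for $0\leq u<Q$.

We use the standard fact that iterated addition, comparison, the run of a fixed finite automaton and the evaluation of a conjunctive normal form have circuits of fan-in two and logarithmic depth, constructible in polynomial time (see \cite{Vol}).

Let $u_i\in[0,Q)$ be congruent to $u$ modulo $q_i$, and to $0$ modulo the other primes. Each binary digit of $u_i$ is a disjunction of inputs. The integer $u$ is the unique number in $[0,Q)$ of the form $u_1+\dots+u_n-jQ$, with $0\leq j<n$. So its digits are computed in logarithmic depth.

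For $u<8^n$, the letter of index $u$ is found by reading the $n$ octal digits of $u$ from the left. A digit in $\{0,1,2,3\}$ updates the current $5$-cycle, and its parity gives the next variable. If all the digits are of this kind, it remains to evaluate $\varphi$. Otherwise, consider the first digit larger than $3$. The letter is the current $5$-cycle if this digit is $4$ and all the later digits are $0$, and it is the identity in the other cases. Apart from the evaluation of $\varphi$, this is done by a fixed finite automaton.

Hence, for each $5$-cycle $\sigma$, a circuit of logarithmic depth decides whether the letter of index $u$ is $\sigma$. We $\sigma$-compute its output by Remark \ref{rem:Barrington}, and we concatenate the $24$ programs obtained.
\end{proof}

Next, we store both $u$ and a point of $\{0,\dots,4\}$ in a single integer.

\begin{definition}
The \emph{class shift} $\nu_{\rho,m}$, of \emph{modulus} $m$, is the permutation of $\ZZ$ which adds $m$ to the integers congruent to $\rho$ modulo $m$, and fixes the other ones.
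\end{definition}

\begin{lemma}\label{lem:shifts}
Let $a,b\geq11$ be distinct primes which do not divide $Q$, and let $L$ be a positive multiple of $ab$ coprime to $Q$. From a program of length $\ell$ one can construct in polynomial time a product $g$ of $O(\ell)$ class shifts and inverses of class shifts, with moduli among $b,aq_1,\dots,aq_n$, such that
$$g(Lu+jb)=Lu+\sigma_u(j)\,b,\qquad\text{for } u\in\ZZ\text{ and }0\leq j\leq4.$$
The constant in $O(\ell)$ is absolute.
\end{lemma}

\begin{proof}
It suffices to treat a single instruction $(i,\rho,\sigma)$. Let $\nu$ be the class shift of modulus $aq_i$ whose class consists of the integers congruent to $0$ modulo $a$ and to $L\rho$ modulo $q_i$. For $1\leq k\leq4$, consider the product
$$h_k=\nu_{0,b}^{-k}\ \nu^{-1}\ \nu_{0,b}^{k}\ \nu.$$

Let $y=Lu$. The permutation $\nu$ fixes $y+jb$ for $0<|j|\leq4$, because these integers are not divisible by $a$. It moves $y$ if and only if $u\equiv\rho\pmod{q_i}$. So, when $u\not\equiv\rho$, each $h_k$ fixes $y,y+b,\dots,y+4b$.

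Suppose that $u\equiv\rho$. The permutation $\nu_{0,b}$ fixes $y\pm aq_i$, and the four factors of $h_k$ act as follows:
$$\begin{array}{ccccccccc}
y&\mapsto&y-kb&\mapsto&y-kb&\mapsto&y&\mapsto&y+aq_i,\\
y+aq_i&\mapsto&y+aq_i&\mapsto&y&\mapsto&y+kb&\mapsto&y+kb,\\
y+kb&\mapsto&y&\mapsto&y-aq_i&\mapsto&y-aq_i&\mapsto&y.
\end{array}$$
Moreover, $h_k$ fixes $y+jb$ for $1\leq j\leq4$ and $j\neq k$. So $h_1,\dots,h_4$ act on the six points $y+aq_i,y,y+b,\dots,y+4b$ as four $3$-cycles with two common points, which generate the alternating group.

Therefore a product of a bounded number of the $h_k$, depending only on $\sigma$, acts as $\sigma$ on $y,y+b,\dots,y+4b$. It has the required property.
\end{proof}

\section{The cycle problem}

We can now state our main result.

\begin{theorem}\label{thm:main}
The following problems are $\PS$-complete.
\begin{enumerate}
\item Given two Dyck paths, decide whether they belong to the same cycle of $M$.
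\item Given a Dyck path and an integer written in binary, decide whether this integer is the length of its cycle.
\item Given two Dyck paths, decide whether they belong to the same orbit of the group generated by $R$ and $T$.
\end{enumerate}
\end{theorem}

For the proof, we need to run a product of class shifts on a delay machine. The integer on which the product acts is, up to a factor, the time.

\begin{notation}
We use Notation \ref{not:pi} and Lemma \ref{lem:cycles}, and we assume that $s\geq4$ and $p_2=p_{s-1}=1$. So $\Gamma_2=\{i_0\}$ and $\Gamma_{s-1}=\{i_1\}$ are fixed points of $\pi$.

Let $c$ be the length of $\Gamma$. Let $\alpha$ be the largest element of $\Gamma$ smaller than $i_0$, and let $\beta$ be the smallest element of $\Gamma$ larger than $i_1$. They exist because $\Gamma$ meets $I_1$ and $I_s$. Given a map $\delta$, we write
$$C(\tau):=(\delta\circ\pi^{-c\tau},\alpha),\qquad\text{for }\tau\in\ZZ.$$
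\end{notation}

\begin{proposition}\label{prop:lap}
There exists a positive integer $L_0$, bounded by a polynomial in $N$ and computable in time polynomial in $N$, with the following property. Let $L\geq L_0$, and let $g$ be a product of class shifts and inverses of class shifts. Suppose that their moduli are coprime to $c$ and form a subsequence of $p_3,\dots,p_{s-2}$.

Then one can construct a map $\delta$, with time and values polynomial in $N+L$, such that:
\begin{enumerate}
\item starting from $C(\tau)$, the head returns to $\alpha$ for the first time after a total duration $c\,(g(\tau)+L-\tau)$, in the configuration $C(g(\tau)+L)$,
\item $C(\tau)=C(\tau')$ if and only if $\tau-\tau'$ is divisible by all the moduli occurring in $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We count time so that the first component of the configuration at time $t$ is $\delta\circ\pi^{-t}$. When the head advances to position $i$ at time $t$, we say that it reads the \emph{card} $z=\pi^{-t}(i)$. The duration of this step is $\delta(z)$.
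\medskip

{\it a) The empty product.} We first define $\delta$ as follows, where $D_0$ and $D_1$ are still to be chosen.
\begin{itemize}
\item We set $\delta(i_0)=D_0$ and $\delta(i_1)=D_1$.
\item On $\Gamma_h$, for $3\leq h\leq s-2$, the value is $o_h+cp_h$, where $1\leq o_h\leq p_h$ satisfies $\pi^{o_h}(\min\Gamma_h)=\max\Gamma_h$.
\item We set $\delta(\alpha)=o$, where $1\leq o\leq c$ satisfies $\pi^o(\beta)=\alpha$.
\item At any other point, the value is the length of the cycle containing it.
\end{itemize}

Call \emph{route} the increasing sequence of the positions $\alpha<i\leq\beta$ which do not satisfy $\min\Gamma_h<i\leq\max\Gamma_h$ for any $3\leq h\leq s-2$. Start from $\alpha$ at a time divisible by $c$, and suppose for the moment that the card $\alpha$ is read at position $\beta$ and not before. Then the head advances to the positions of the route, one after the other. Indeed, it travels from $\min\Gamma_h$ to $\max\Gamma_h$, and at any other position of the route before $\beta$ it makes complete turns of a cycle. From $\beta$ it travels to $\alpha$.

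Under this supposition, let $t_i$ be the time elapsed when the head advances to the position $i$ of the route. For $i\in\Gamma$, the card read is $\pi^{-t_i}(i)$. We choose $D_0$ and $D_1$ so that the supposition holds.

By the choice of $\alpha$ and $\beta$, any position $i\in\Gamma$ of the route other than $\beta$ lies between $i_0$ and $i_1$. So $t_i-D_0$ does not depend on $D_0$ or $D_1$, and the condition $\pi^{-t_i}(i)\neq\alpha$ excludes one residue of $D_0$ modulo $c$. There are fewer than $c$ such positions, so some $1\leq D_0\leq c$ satisfies all these conditions. Then we choose $1\leq D_1\leq c$ such that $\pi^{-t_\beta}(\beta)=\alpha$.

The total duration $t_\beta+o$ satisfies $\pi^{t_\beta+o}(\alpha)=\alpha$, so it is of the form $cL_0$. Adding $c(L-L_0)$ to $D_1$, we make it equal to $cL$. From now on, the $t_i$ refer to this choice.
\medskip

{\it b) The general case.} Assign the factors of $g$, in order, to cycles $\Gamma_h$ whose lengths are their moduli, with increasing indices $3\leq h\leq s-2$. Suppose that $\nu_{\rho,m}^{\varepsilon}$, with $\varepsilon=\pm1$, is assigned to $\Gamma_h$, and let $i=\min\Gamma_h$. We add $\varepsilon cm$ to the value of $\delta$ at the single card
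$$z_h=\pi^{-c\rho-t_i}(i).$$
The new value is positive. The modification is divisible by $m$ and by $c$, so it changes neither the route nor the cards read on $\Gamma$.

Start at time $c\tau$, and let $\tau'$ be the image of $\tau$ under the factors which precede $\nu_{\rho,m}^\varepsilon$. By induction on the factors, the head advances to $i$ at time $c\tau'+t_i$, and it reads the card $\pi^{-c\tau'-t_i}(i)$. As $c$ is coprime to $m$, this card is $z_h$ if and only if $\tau'\equiv\rho\pmod m$. So the modification adds exactly $c\,(\nu_{\rho,m}^\varepsilon(\tau')-\tau')$ to the time, which completes the induction. The head is back at $\alpha$ at time $c\,g(\tau)+cL$, which proves (1).

The map $\delta$ is constant on all the cycles of $\pi$, except $\Gamma$ and those assigned to a factor. The permutation $\pi^c$ is the identity on $\Gamma$. On a cycle assigned to a factor of modulus $m$, it acts as an $m$-cycle, and exactly one card has been modified. This proves (2).
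\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three problems belong to $\PS$: we may run through a cycle keeping only the current path and a counter, and we use Remark \ref{rem:RT} for the third one.

Let $\theta$ be a formula as in Section 6, and let $m=|\theta|$. By padding, we may assume that $m$ is larger than any given constant. The primes must avoid the divisors of $c$, while $c$ depends on the forest. So we construct first a forest which is suitable for any choice of the primes.
\medskip

{\it a) The construction.} Consider the products $g$ obtained from Proposition \ref{prop:program} and Lemma \ref{lem:shifts} when all the primes are at most $m^2$. We prefix them with $\nu_{0,k}\nu_{0,k}^{-1}$, for $k=b,aq_1,\dots,aq_n$, so that all these moduli occur. The number of factors is bounded by a fixed polynomial $K=K(m)$, which depends neither on the primes nor on $L$.

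Let $\underline p$ consist of $5,1$, followed by $K$ copies of the list of all odd positive integers up to $m^4$, followed by $1,5$. The integer $N$ is polynomial in $m$. We compute $\pi$, the cycles $\Gamma_h$ and $\Gamma$, and the integers $c$ and $L_0$.

As $c\leq N$, it has $O(\log m)$ prime divisors. For large $m$, we can therefore choose distinct primes $a,b,q_1,\dots,q_n$ between $11$ and $m^2$ which do not divide $c$. Let $L$ be the smallest integer of the form $2^kab$, with $k\geq0$, which is at least $L_0$. It is coprime to $Q=q_1\cdots q_n$.

The moduli of the corresponding product $g$ are odd, coprime to $c$ and at most $m^4$. So they form a subsequence of $p_3,\dots,p_{s-2}$, and Proposition \ref{prop:lap} provides a map $\delta$. The Dyck paths
$$F:=\Psi(C(0))\qquad\text{and}\qquad G:=\Psi(C(b))$$
are computed from $\theta$ in polynomial time.
\medskip

{\it b) The cycle of $F$.} Define $\tau_0=0$ and $\tau_{u+1}=g(\tau_u)+L$. By Lemma \ref{lem:shifts},
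$$\tau_u=Lu+j_ub,\qquad\text{where } j_0=0\text{ and } j_{u+1}=\sigma_u(j_u).$$
Propositions \ref{prop:machine} and \ref{prop:lap} show that, for $k\geq0$, the shape $M^kF$ encodes a configuration with its head at $\alpha$ exactly when $k=243\,c\,\tau_u$ for some $u\geq 0$. In this case it is $\Psi(C(\tau_u))$.

For $0\leq j\leq4$, we have $C(\tau_u)=C(jb)$ if and only if $abQ$ divides $Lu+(j_u-j)b$. Reducing modulo $a$, and then modulo $Q$, we see that this is equivalent to
$$j_u=j\qquad\text{and}\qquad Q\mid u.$$
Now $j_{lQ}$ is the image of $0$ under the $l$-th power of $\sigma_0\cdots\sigma_{Q-1}$. By Proposition \ref{prop:program}, we obtain that:
\begin{itemize}
\item if $\theta$ is false, then the cycle of $F$ does not contain $G$, and its length is $243\,cLQ$,
\item if $\theta$ is true, then the cycle of $F$ contains $G$, and its length is $5\cdot243\,cLQ$.
\end{itemize}
So the first two problems are $\PS$-hard.
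\medskip

{\it c) The two reflections.} By Remark \ref{rem:RT}, it suffices to show that $RG$ never belongs to the cycle of $F$.

Let $Z$ and $Z'$ be expansions of type $0$ of $X$ and $X'$. By Definition \ref{def:exp}, the forest $RZ'$ is an expansion of type $1$ of $RX'$. So it is the image under $M$ of an expansion of type $0$ of $M^{-1}RX'$. If the shape of $RZ'$ belongs to the cycle of $Z$, then Lemma \ref{lem:decode}(2) gives
\begin{equation}\label{eq:mirror}
M^{-1}RX'\cong M^{2k}X\qquad\text{for some }k\geq 0.
\end{equation}
In particular, the shape of $RX'$ belongs to the cycle of $X$.

Both $F$ and $G$ are obtained from the row $V$ of $2s$ leaves by five successive expansions of type $0$. If $RG$ belonged to the cycle of $F$, five applications of this argument would give \eqref{eq:mirror} with $X=X'=V$. But $M^{-1}RV$ is a column and $M^{2k}V$ is a row, both with $2s\geq2$ nodes. This contradiction shows that the third problem is $\PS$-hard.
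\end{proof}

\begin{corollary}
Suppose that $\mathrm P\neq\PS$. Then the length of the cycle of a Dyck path under $M$ cannot be computed in polynomial time, and no function on Dyck paths computable in polynomial time has the cycles of $M$ as its fibers.
\end{corollary}

\begin{proof}
Such algorithms would solve, respectively, the second and the first problem of Theorem \ref{thm:main} in polynomial time.
\end{proof}

\end{document}
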